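\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{\bf A short proof of the ``hot--spots'' property for Brownian motion
with killing and reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\it Let a convex planar domain be bounded by two arcs that meet at angles
of at most $\pi/2$. We show that the survival probability of Brownian motion,
reflected on one arc and killed on the other, is largest on the reflecting
arc and nowhere else. Ba\~nuelos, Pang and Pascu proved this when one of the
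arcs is circular. Our proof is shorter, has a single case, and does not need
the circle.}
\end{abstract}

\section{Introduction}

Rauch's ``hot--spots'' conjecture predicts that the extrema of a first
nonconstant Neumann eigenfunction occur only on the boundary; see \cite{BB}.
For smooth simply connected planar domains a proof was recently given in
\cite{OAI}, and the result was extended to Lipschitz domains in \cite{Ba}.

Cutting a domain along a nodal line leads to a problem with mixed boundary
conditions, which has a time--dependent version. Let $D$ be a bounded convex
planar domain whose boundary is the union of two closed arcs $\gamma_1$ and
$\gamma_2$ having only their two endpoints in common. Let $\tau$ be the first
time that reflecting Brownian motion in $\overline D$ hits $\gamma_2$. For
which $D$ is the survival probability $P^z\{\tau>t\}$ maximal only on
$\gamma_1$?

Pascu \cite{Pa} and Ba\~nuelos and Pang \cite{BP} studied the case in which
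$\gamma_2$ is a line segment. Ba\~nuelos, Pang and Pascu
\cite[Theorem 1.1]{BPP} obtained the property when the arcs meet at angles of
at most $\pi/2$ and one of them is circular. Later work on the mixed problem
treats the ground state and related elliptic equations on triangles and graph
domains \cite{Ha,LY}, on domains whose normals lie in prescribed quadrants
\cite{AR}, and on curvilinear sectors \cite{BF}. Neither these results nor
those of \cite{OAI,Ba} concern the survival probability at a fixed time, and
we know of no second proof of the theorem of \cite{BPP}. Here we give a short
one, which uses only the angle condition.

\begin{thm}\label{main}
Let $D$, $\gamma_1$, $\gamma_2$ and $\tau$ be as above. Suppose that the
interior angle of $D$ at each common endpoint of $\gamma_1$ and $\gamma_2$ is
at most $\pi/2$. Then for every $t>0$ the function $u(z)=P^z\{\tau>t\}$ attains
its maximum over $\overline D$ on $\gamma_1$, and only there.
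\end{thm}

\begin{corollary}\label{mixed}
Under the same hypotheses, the positive ground state $\psi_1$ of the Laplacian
in $D$, with Neumann conditions on $\gamma_1$ and Dirichlet conditions on
$\gamma_2$, attains its maximum over $\overline D$ on $\gamma_1$, and only there.
\end{corollary}

Angles are measured between half--tangents, and no smoothness is assumed. The
bound $\pi/2$ cannot be raised (Remark \ref{sharp}).

The proof in \cite{BPP} has two cases. If $\gamma_2$ is circular, $D$ is
doubled by inversion, the double is shown to be convex, and a conformal map is
continued across $\gamma_2$. If $\gamma_1$ is circular, a starlikeness argument
is used instead. Both cases rest on the scaling coupling constructed in
\cite{Pa}.

We instead prolong $D$ to infinity in the directions of the outward normals of
$\gamma_2$. The new domain is a sum of two convex sets, so its convexity needs
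no proof. We map a half--plane onto it, fixing $\infty$, and compare two
reflecting Brownian motions in the half--plane that are driven by the same
noise. The upper one is killed earlier and has the slower clock, and this gives
the theorem.

The general plan comes from \cite{Pa,BP,BPP}: transplant conformally, compare
clocks, obtain strictness from analyticity, and let $t\to\infty$ to reach
$\psi_1$. Our coupling is the synchronous one, used for hot spots in \cite{BB};
Pascu's planar coupling takes this form in logarithmic coordinates. The new
step is the choice of the unbounded domain. No result of these papers is used
below.

\section{Preliminary Results}

Write $a\cdot b=\re(\overline a b)$. An \emph{outward normal} at a point
$q\in\overline D$ is a unit vector $n$ such that $n\cdot z\le n\cdot q$ for all
$z\in\overline D$. Points of $D$ have none. Put
\[
\gamma_1^\circ=\gamma_1\setminus\gamma_2,\qquad
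S=D\cup\gamma_1^\circ=\overline D\setminus\gamma_2 .
\]

As $\partial D$ is traversed counterclockwise, the outward normal turns
monotonically through $2\pi$. Let its argument run from $\alpha$ to $\beta$
along $\gamma_2$, where one--sided normals are taken at the endpoints, and set
\[
K=\{re^{i\theta}: r\ge0,\ \alpha\le\theta\le\beta\},\qquad \Omega=D+K .
\]
Thus every point of $\gamma_2$ has an outward normal in $K$. By hypothesis the
normal turns through at least $\pi/2$ at each endpoint of $\gamma_2$, so on
$\gamma_1^\circ$ its argument lies in $[\beta+\frac\pi2,\alpha+\frac{3\pi}2]$.
Hence $\beta-\alpha\le\pi$, the cone $K$ is convex, and
\begin{equation}\label{obtuse}
n\cdot k\le 0\quad\text{for every $k\in K$ and every outward normal $n$ at a
point of $\gamma_1^\circ$.}
\end{equation}
It follows that $\Omega$ is an unbounded convex domain, with $D\subset\Omega$
and $\Omega+K\subset\Omega$.

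\begin{proposition}\label{geom}
We have $\gamma_1^\circ\subset\partial\Omega$, and $S$ is relatively open in
$\overline\Omega$.
\end{proposition}

\begin{proof}
By \eqref{obtuse}, a line supporting $D$ at a point of $\gamma_1^\circ$ also
supports $\Omega$. This proves the first claim. The rays from a fixed point of
$D$ through $\gamma_1^\circ$ fill an open sector. Each of them leaves the convex
set $\overline\Omega$ where it meets $\gamma_1^\circ$. So the part of
$\overline\Omega$ in this sector lies in $S$, which proves the second claim.
\end{proof}

Let $\bH=\{x+iy:y>0\}$ and $\overline\bH=\bH\cup\bR$. The domain $\Omega$ is
not the plane, by Proposition \ref{geom}, and it is not a strip, because $K$
either is a ray or has interior points. So it is a Jordan domain on the Riemann
sphere, with $\infty$ on its boundary. By the theorems of Riemann and
Carath\'eodory, there is a conformal map $f$ of $\bH$ onto $\Omega$ that extends
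to a homeomorphism of $\overline\bH$ onto $\overline\Omega$, with
$f(\infty)=\infty$.

We use Wolff's boundary form of the Schwarz lemma \cite[Chapter 5]{Sh}:
\emph{if a holomorphic map $\varphi:\bH\to\bH$ has no fixed point, then there
is $\xi\in\bR\cup\{\infty\}$ such that $\varphi$ maps each horodisc at $\xi$
into itself.} The horodiscs at $\xi\in\bR$ are the discs in $\bH$ tangent to
$\bR$ at $\xi$. Those at $\infty$ are the half--planes $\{\im w>c\}$, $c>0$.

\begin{lemma}\label{wolff}
Let $v$ be holomorphic in $\bH$, and continuous and nowhere zero on
$\overline\bH$. If $f+v$ maps $\bH$ into $\Omega$, then $\im(v/f')\ge0$ in $\bH$.
\end{lemma}

\begin{proof}
Let $0<\lambda\le 1$. Since $\Omega$ is convex,
$\varphi_\lambda=f^{-1}(f+\lambda v)$ maps $\bH$ into itself. It is continuous
on $\overline\bH$ and has no fixed point there. Its Wolff point $\xi$ cannot be
real, since the invariance of arbitrarily small horodiscs would give
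$\varphi_\lambda(\xi)=\xi$. Hence $\xi=\infty$, and so
$\im\varphi_\lambda(w)\ge\im w$. Now let $\lambda\downarrow0$ in
$\varphi_\lambda(w)=w+\lambda v(w)/f'(w)+O(\lambda^2)$.
\end{proof}

\begin{corollary}\label{mono}
For every $x\in\bR$,
\begin{enumerate}
\item[\rm(a)] $|f'(x+iy)|$ is nonincreasing in $y>0$;
\item[\rm(b)] $k\cdot f(x+iy)$ is nondecreasing in $y\ge0$, for each $k\in K$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), take $v(w)=f(w+a)-f(w)$ with $a>0$, which has no zeros because $f$ is
injective on $\overline\bH$. Then $v/f'=a+\frac12a^2f''/f'+O(a^3)$. Letting
$a\downarrow0$ gives $\partial_y\log|f'|=-\im(f''/f')\le0$.

For (b), take $v\equiv k\neq0$. This gives
$\partial_y(k\cdot f)=|f'|^2\,\im(k/f')\ge0$.
\end{proof}

Both inequalities are classical in substance. Part (a) is a half--plane form of
Study's theorem on convex maps, and the proof above is modelled on the usual
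Schwarz lemma proof of that theorem \cite[\S2.5]{Du}. Part (b) belongs to the
theory of holomorphic semigroups \cite{BePo}.

Put $G=f^{-1}(S)$. This set is bounded, and it is relatively open in
$\overline\bH$ by Proposition \ref{geom}.

\begin{corollary}\label{down}
If $w\in\overline\bH$, $h>0$ and $w+ih\in G$, then $w\in G$.
\end{corollary}

\begin{proof}
Otherwise the segment $[w,w+ih]$ contains a point of $\overline G\setminus G$.
Its image $q$ lies in $\overline S\setminus S=\gamma_2$. Let $k\in K$ be an
outward normal at $q$. By Corollary \ref{mono}(b),
$k\cdot f(w+ih)\ge k\cdot q$, so $k$ is also an outward normal at the point
$f(w+ih)\in D\cup\gamma_1^\circ$. This is impossible in $D$. On
$\gamma_1^\circ$ it would give $k\cdot k\le0$, by \eqref{obtuse}.
\end{proof}

\section{Proof of Theorem \ref{main} and Corollary \ref{mixed}}

Fix $t>0$. We use the standard facts that $u$ and $\psi_1$ are continuous on
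$\overline D$, vanish on $\gamma_2$, and are positive and real analytic in $D$.
(See \cite{BH} for reflecting Brownian motion in Lipschitz domains, and
\cite{ER} for continuity up to the boundary in mixed problems.)

Let $X$ and $Y$ be independent linear Brownian motions starting at $0$. By
Skorokhod's formula, for each $w=x+iy\in\overline\bH$ the process
\begin{equation}\label{sk}
Z^w_s=x+X_s+i\Big(Y_s+\max\big\{y,\,-\min_{r\le s}Y_r\big\}\Big)
\end{equation}
is a reflecting Brownian motion in $\overline\bH$ starting at $w$. Let
$\sigma^w$ be its exit time from $G$. Conformal invariance gives
\begin{equation}\label{ci}
u(f(w))=P\Big\{\int_0^{\sigma^w}|f'(Z^w_s)|^2\,ds>t\Big\}
\qquad\text{for almost every } w\in G .
\end{equation}

This identity needs no smoothness of $\gamma_1$. Indeed, the killed processes
on $S$ and on $G$ both have the Dirichlet form $\frac12\int|\nabla g|^2$, with
the compactly supported continuous functions of finite energy as a core.
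Composition with $f$ matches the two cores, preserves the energy, and turns
area on $S$ into $|f'(w)|^2dw$. By the time change theorem
\cite[Theorem 6.2.1]{FOT}, replacing the reference measure $dw$ by
$|f'(w)|^2dw$ amounts to changing time by $\int_0^s|f'(Z_r)|^2dr$. The integral
in \eqref{ci} is the lifetime of the time changed process.

\begin{proof}[Proof of Theorem \ref{main}]
Let $w\in\overline\bH$ and $h>0$, with $w+ih\in G$. By \eqref{sk},
$Z^{w+ih}_s$ is at all times equal to $Z^w_s$ or vertically above it.
Corollaries \ref{down} and \ref{mono}(a) therefore give
\[
\sigma^{w+ih}\le\sigma^w,\qquad
|f'(Z^{w+ih}_s)|\le|f'(Z^w_s)|\quad\text{for almost every } s .
\]
So the integral in \eqref{ci} is no larger for $w+ih$ than for $w$, and
\begin{equation}\label{key}
u(f(w+ih))\le u(f(w)).
\end{equation}
For each $h$ this holds first for almost every such $w$, and then for all of
them by continuity.

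Now let $z=f(x+iy_0)\in D$. By Corollary \ref{down}, the set
$\{y\ge 0:x+iy\in G\}$ is a bounded interval $[0,b)$ containing $y_0>0$. The
curve $f(x+iy)$, $0\le y\le b$, starts on $\gamma_1^\circ$, runs through $D$,
and ends on $\gamma_2$. The function $y\mapsto u(f(x+iy))$ is continuous on
$[0,b]$, positive and analytic on $(0,b)$, and zero at $b$. Hence it is not
constant on any interval, and by \eqref{key} it is strictly decreasing. Thus
\[
0<u(z)<u(f(x)),\qquad f(x)\in\gamma_1^\circ .
\]
Since $u=0$ on $\gamma_2$, the maximum of $u$ is attained on $\gamma_1$ and
nowhere else.
\end{proof}

\begin{proof}[Proof of Corollary \ref{mixed}]
Let $\mu_1$ be the eigenvalue of $\psi_1$. It is simple, so as $t\to\infty$ the
function $e^{\mu_1t/2}P^z\{\tau>t\}$ converges in $L^2(D)$ to a positive
multiple of $\psi_1(z)$. Hence \eqref{key} holds for $\psi_1$, almost
everywhere and then everywhere by continuity. The last paragraph of the
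preceding proof now applies to $\psi_1$.
\end{proof}

We close with two remarks.

\begin{remark}
The function $u$ has no critical point in $D$. To see this, put $V=|f'|^2$ and
$U(t,w)=P^{f(w)}\{\tau>t\}$, so that $VU_t=\frac12\Delta U$ in $G\cap\bH$. The
function $g=-U_y$ is nonnegative by \eqref{key}, and
\[
Vg_t-\tfrac12\Delta g=V_y\,U_t\ge0,
\]
because $V_y\le0$ and $U_t\le0$. There is no $t$ at which $g$ vanishes
identically, so $g>0$ by the strong maximum principle.
\end{remark}

\begin{remark}\label{sharp}
Theorem \ref{main} fails if $\pi/2$ is replaced by $\pi/2+\varepsilon$, for any
$\varepsilon\in(0,\pi/2)$. Consider the trapezoid
\[
D=\{x+iy:\ \delta<x<1,\ |y|<x\tan\varepsilon\},
\]
and let $\gamma_1$ be its left side. Both angles equal $\pi/2+\varepsilon$. By
reflection, $u$ is the survival probability of ordinary Brownian motion in the
double of $D$ across $\gamma_1$. Every point of $\gamma_1$ is within
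$2\delta\tan\varepsilon$ of the vertex of an infinite cone of opening
$\pi-2\varepsilon$ that misses the double. By scaling, for fixed $t$ we get
$\max_{\gamma_1}u\to0$ as $\delta\to0$. On the other hand, $u(3/4)$ stays
bounded away from $0$.
\end{remark}

\end{document}
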